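\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\mar}{\mathsf{mar}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Truthful Generative Models of Huge Graphs\\ with Arbitrary Degree Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hu, Livni-Navon and Reingold (CCC 2023) showed how to learn a generative model that is indistinguishable from one exponential-size function and preserves its number of ones exactly. We show that a model can preserve every row sum and every column sum of a huge matrix, or every degree of a huge simple graph. This holds for all feasible margins and all auditable classes of distinguishers, with no random oracle and no cryptographic assumption. The main ingredient is a local form of the Gale--Ryser and Erd\H{o}s--Gallai theorems: from the prefix sums of any realizable sorted degree sequence, one can answer queries to a realization in polylogarithmic time.

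We also learn sparse graphs without dense subgraphs by models that have exactly the right degrees, where the previous models were dense. Finally, we prove black-box lower bounds showing that neither the prefix sums nor the hypothesis on sparse graphs can simply be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

A generative model of a large network should look like the network to the tests we care about, and the graphs it produces should obey the constraints that the network is known to obey. Hu, Livni-Navon and Reingold \cite{HLR} formalized both demands for objects of exponential size. Their learner sees random samples from a single target. It outputs a small program that implements a distribution of huge objects, \emph{indistinguishable} from the target to a given class of tests. Following Goldreich, Goldwasser and Nussboim \cite{GGN}, the model is \emph{truthful} if every object it generates has a prescribed global property.

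The main truthfulness theorem of \cite{HLR} (Theorem 1.1, formally Theorem 3.4) preserves the number of ones of a binary function, and hence the number of edges of a graph. For networks, the natural constraint is much finer: each vertex should keep its degree. For undirected graphs, \cite{HLR} achieve this only when the graph is regular and the tests come from one fixed partition of the vertices into large parts. Table~\ref{tab} compares their guarantees with ours.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Target & Preserved in \cite{HLR} & Preserved here\\
\midrule
Matrix, from random entries & number of ones, or row sums & row and column sums\\
Graph, from random entries & number of edges & every degree\\
Upper-uniform graph, from random edges & none (the model is dense) & every degree\\
\bottomrule
\end{tabular}
\caption{Truthfulness guarantees for general auditable classes of tests (cut tests in the last row)}
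\label{tab}
\end{table}

\subsection{Overall Goal: Models That Preserve Every Degree}

We are given the degree sequence of an unknown graph on $N\le 2^n$ vertices, along with samples from the graph. We want to learn, in time $\poly(n)$, an indistinguishable model all of whose graphs are simple and have that degree sequence. The sequence is itself huge, so it is given in sorted order by an oracle for its prefix sums. Such an oracle is easy to compute for regular graphs and for any sequence described by a short histogram.

The construction of \cite{HLR} divides a budget of ones along a binary tree, which suits constraints on disjoint or nested sets. Degree constraints overlap, since each edge counts towards two of them. Even with no tests at all, it is not clear how to implement \emph{one} graph with the given degrees in time $\poly(n)$ per query.

\subsection{Our Results}

\subsubsection*{Truthful Learning That Preserves All Margins}

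\begin{theorem}[Informal statement of Theorem~\ref{thm:dense}]
For every degree sequence, and every class of distinguishers with an efficient auditor, there is an efficient learner that reads random adjacency entries and outputs an indistinguishable model whose graphs all have that degree sequence. The same holds for matrices of any shape with prescribed row and column sums.
\end{theorem}

The theorem of \cite{HLR} is the case of a matrix with two rows (Corollary~\ref{cor:function}). Even in this case we gain something. Their implementation uses a random oracle, which they remove by assuming one-way functions. Ours has a short seed unconditionally.

The proof starts from an arbitrary graph with the right degrees and cuts it into small random cells. Inside each cell we move the edges towards a learned predictor, without changing any degree within the cell. Truthfulness is then automatic. Because a cell is a random sample, its margins are close to those of the predictor, so the predictor can be matched well.

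\subsubsection*{Implementing a Huge Graph with Given Degrees}

The starting graph is supplied by the following result, which does not involve learning.

\begin{theorem}[Informal statement of Theorem~\ref{thm:realize}]
Given the prefix sums of any sorted graphic sequence, a deterministic algorithm with no preprocessing and no memory between queries answers adjacency and neighbor queries to a fixed realization in time $\poly(n)$.
\end{theorem}

No slack in the Erd\H{o}s--Gallai inequalities is needed. This matters because a tight inequality forces many edges, and the algorithm has no time to search for the tight ones.

\subsubsection*{Truthful Learning of Sparse Graphs}

For sparse graphs the tests see a random edge, so errors are measured relative to the number of edges. Theorem 1.3 of \cite{HLR} learns upper-uniform graphs in this setting by a model with $\Theta(N^2)$ edges.

\begin{theorem}[Informal statement of Theorems~\ref{thm:density} and~\ref{thm:sparse}]
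From random edges, every graph of density $\rho$ can be learned with its exact degree sequence in time $\poly(n,1/\rho)$. If the graph has a model of density $1/\Gamma$, as upper-uniform graphs do, then time $\poly(n,\Gamma)$ suffices, however sparse the graph is.
\end{theorem}

We also allow density to be measured relative to the degrees, which admits heavy-tailed degree sequences. That variant assumes that vertices of degree close to or above $\sqrt m$ meet few of the $m$ edges. We do not know whether this last assumption is needed.

\subsubsection*{Impossibility Results}

One would most like time $\poly(n)$ for every sparse graph. With black-box access to the tests, this is false. Truthfully learning $d$-regular graphs against only $O(n)$ cut tests requires $\Omega(\sqrt{N/d})$ queries (Theorem~\ref{thm:lb-sparse}). Thus the dependence on $1/\rho$ and on $\Gamma$ must be polynomial, although we do not determine the exponent. We also show that if the sorted margins of a matrix can only be read one at a time, then any truthful learner needs $\Omega(N^{1/3})$ queries (Theorem~\ref{thm:lb-prefix}).

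\subsection{Related Work}

The closest work is \cite{HLR}, whose numbering we quote from the arXiv version. Implementations of huge random objects from known distributions are studied in \cite{GGN,NN,BRY}. Recent work on learning indistinguishable generators \cite{FP,GHH} does not impose exact global constraints on a huge object.

Realizable margins were characterized by Gale \cite{Gale}, Ryser \cite{Ryser}, and Erd\H{o}s and Gallai \cite{EG}. Realizations can be built in parallel using majorization \cite{AM}, and in distributed networks \cite{ACC}. These algorithms read the whole sequence, and we know of no earlier local algorithm for general sequences. Our use of a supporting line to split a majorization problem is inspired by the embedding of Chacon and Walsh \cite{CW}.

Several of our tools are known. The potential argument for boosting is from \cite{TTV,HKRR}, and dense models are studied in \cite{RTTV}. Lemma~\ref{lm:round} is dependent rounding \cite{GKPS} in its bitwise form \cite{Doerr}. Claim~\ref{cl:stable} is a fractional, rectangular version of a theorem of Gishboliner \cite{Gis}, proved by his method. The correction of an almost doubly stochastic matrix in Section~\ref{sec:sparse} follows \cite{AWR}.

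\section{Preliminaries}

\paragraph{Matrices and Graphs.}
Our objects are matrices $A\in\{0,1\}^{N_1\times N_2}$ and simple undirected graphs on $V=[N]$. A graph is identified with its adjacency matrix. All dimensions are at most $2^n$. The \emph{margins} of a matrix are its row and column sums, so the margins of a graph are its degrees. \emph{Sample access} returns $(u,v,A(u,v))$ for a uniform $(u,v)$. \emph{Support access} returns a uniform $(u,v)$ with $A(u,v)=1$.

Margins are \emph{given by prefix sums} if each sequence is nonincreasing and an oracle returns the sum of its first $t$ terms for any $t$. Other orders can be handled given the sorting permutation and its inverse. Oracle calls have unit cost.

\paragraph{Implementations.}
\emph{Local access} to $A$ consists of entry queries, which return $A(u,v)$, and neighbor queries, which return the $t$-th one of a row or column in some fixed order. Local access yields sample access. Together with prefix sums, it also yields support access.

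A \emph{model} is a distribution over objects. Each model we construct is implemented by a deterministic algorithm that, given a random seed, provides local access to the object of that seed. We let algorithms and seeds use uniform integers from a given range. Replacing the integers of a seed by long bit strings changes the model negligibly and does not affect truthfulness.

\paragraph{Learning.}
A \emph{distinguisher} sees one answer of the object and accepts or rejects. A model is \emph{$\eps$-indistinguishable} from $A^*$ with respect to a class $\cD$ if every $D\in\cD$ has acceptance probability on $A^*$ within $\eps$ of its average acceptance probability on the model.

\begin{definition}[Truthful learner]
A \emph{truthful $(\eps,\delta)$-learner} receives the margins of a target $A^*$ and access to $A^*$. It always outputs an implementation in which every seed gives an object with those margins. With probability at least $1-\delta$, the implemented model is $\eps$-indistinguishable from $A^*$.
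\end{definition}

As in \cite{HLR}, learners use an \emph{auditor} with parameters $0<\gamma\le\eps<1/2$, defined separately for each type of access. We write $T_1$ for its running time and $T_2$ for the size of the circuits it outputs. A learner is \emph{efficient} if it runs in time $\poly(n,1/\gamma,\log(1/\delta),T_1,T_2)$ and its implementation has seed length and query time $\poly(n,1/\gamma,\log(1/\delta),T_2)$. It is \emph{efficient in $x$} if these polynomials may also depend on $x$.

\paragraph{Other Notations.}
A \emph{predictor} is a matrix with entries in $[0,1]$. We write $\|X\|_1$ for the sum of the absolute values of the entries of $X$. We write $\mar(X,Y)$ for the sum, over all rows and columns, of the absolute difference between the corresponding margins of $X$ and $Y$. The letters $c$ and $C$ denote sufficiently small and sufficiently large absolute constants.

\paragraph{Random Blocks.}
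To split an ordered set of size $N$ into \emph{random blocks} of size $M$, put $L=\lfloor N/M\rfloor$. Divide the first $LM$ elements into $M$ intervals of length $L$, called \emph{strata}, and choose independent uniform shifts $s_1,\dots,s_M\in\mathbb Z_L$. For $x\in\mathbb Z_L$, the block $B_x$ contains element number $x+s_i \bmod L$ of the $i$-th stratum, for each $i$. Thus each block consists of independent uniform elements, one from each stratum. Fewer than $M$ elements are left over.

\begin{lemma}[Rounding]\label{lm:round}
Let $Z$ be a predictor with integer margins whose entries are multiples of $2^{-P}$. Using $P$ random bits, one can compute in polynomial time a $0/1$ matrix with the same margins and expectation $Z$.
\end{lemma}
\begin{proof}
For $i=P,\dots,1$, the entries that are odd multiples of $2^{-i}$ form a bipartite graph with even degrees. Decompose it into cycles. Add and subtract $2^{-i}$ alternately along each cycle, with the overall sign given by the $i$-th random bit. This preserves margins and expectations, and leaves multiples of $2^{-(i-1)}$ in $[0,1]$.
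\end{proof}

\section{Learning Matrices and Graphs with Given Margins}\label{sec:dense}

\paragraph{Distinguishers:}
Each $D\in\cD$ sees one sample $(u,v,y)$. Let $g_D(u,v)$ be its acceptance probability on $(u,v,1)$ minus that on $(u,v,0)$. Write $\langle X,Y\rangle=\E_{u,v}[X(u,v)Y(u,v)]$ for uniform $(u,v)$. The advantage of $D$ between $A^*$ and a random object $A$ is then $|\langle A^*-\E A,g_D\rangle|$.

\paragraph{Auditors:}
An $(\eps,\gamma,\delta')$-auditor has sample access to $A^*$ and oracle access to a predictor $p$, and outputs a circuit $g$ with values in $[-1,1]$. If $|\langle A^*-p,g_D\rangle|\ge\eps$ for some $D\in\cD$, then $\langle A^*-p,g\rangle\ge\gamma$ with probability at least $1-\delta'$. This is Definition 3.1 of \cite{HLR}.

\begin{theorem}\label{thm:dense}
Let the margins of a matrix or graph be given by prefix sums, and let $\cD$ have an $(\eps,\gamma,\delta')$-auditor with $\delta'\le c\delta\gamma^2$. Then there is an efficient truthful $(2\eps,\delta)$-learner with sample access.

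The same holds if the prefix sums are replaced by an oracle for the individual margins together with local access to any one matrix, respectively graph, $A_0$ with those margins.
\end{theorem}

The proof uses two lemmas. We state the first for general distributions $\pi_1$ on rows and $\pi_2$ on columns, as Section~\ref{sec:sparse} needs this. In it, $\langle\cdot,\cdot\rangle$ and all expectations are taken under these distributions. Given functions $\mu_1,\mu_2$ with values in $[0,1]$, define
\[
\err(p)=\E_u\big|\E_v p(u,v)-\mu_1(u)\big|+\E_v\big|\E_u p(u,v)-\mu_2(v)\big|.
\]

\begin{lemma}[Boosting with margins]\label{lm:boost}
Suppose we can sample $\pi_1,\pi_2$ and evaluate $\mu_1,\mu_2$, and let $W$ be an unknown predictor with $\err(W)\le\tau$. Suppose that a procedure, given any $p$ with $\err(p)\le8\tau$, either approves $p$ or returns a circuit $g$ of size $T_2$ with values in $[-1,1]$ and $\langle W-p,g\rangle\ge\alpha$.

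Then, with $O(\alpha^{-2})$ calls to the procedure, we find with probability $1-\delta$ an approved $p$ with $\err(p)\le8\tau$. The remaining work, and each evaluation of $p$, takes time $\poly(n,1/\tau,1/\alpha,\log(1/\delta),T_2)$. The values of $p$ are multiples of $2^{-P}$ with $P=O(T_2+\log\frac1{\tau\alpha})$. If $W$ is symmetric and $\pi_1=\pi_2$, then $p$ is symmetric.
\end{lemma}

\begin{lemma}[Local repair]\label{lm:repair}
Suppose we have local access to $A_0$ and an oracle for a predictor $p$ whose values are multiples of $2^{-P}$. Let $M\ge2$. If $A_0$ is a graph, assume that $p$ is symmetric and $N\ge M^2$. There is an implementation with seed length and query time $\poly(n,M,P)$ in which every seed gives a matrix, respectively graph, $A$ with the margins of $A_0$, and
\[
\frac{\|\E A-p\|_1}{N_1N_2}=O\left(\sqrt{\frac{\mar(p,A_0)}{N_1N_2}}+M^{-1/4}\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
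Theorem~\ref{thm:realize} below provides $A_0$ from prefix sums, so it suffices to prove the second statement. Apply Lemma~\ref{lm:boost} with uniform distributions, $W=A^*$, $\tau=c\eps^2$ and $\alpha=\gamma/2$. Let $\mu_1,\mu_2$ be the prescribed row and column averages. Then $\err(W)=0$ and $\err(p)=\mar(p,A_0)/(N_1N_2)$.

The procedure runs the auditor and estimates $\langle A^*-p,g\rangle$ to within $\gamma/4$ by sampling. It returns $g$ if the estimate is at least $3\gamma/4$, and approves $p$ otherwise. A union bound over the $O(\gamma^{-2})$ calls shows that, with probability $1-\delta$, we obtain $p$ with $\err(p)\le8\tau$ and $|\langle A^*-p,g_D\rangle|<\eps$ for all $D\in\cD$.

Apply Lemma~\ref{lm:repair} with $M=\lceil C\eps^{-4}\rceil$. The model is truthful whatever $p$ is. When the learning step succeeds, $\|\E A-p\|_1\le\eps N_1N_2$, so every advantage is at most $2\eps$.

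It remains to treat graphs with $N<M^2$. Here $O(N^2\log(N/\delta))$ samples reveal all of $A^*$ with probability $1-\delta$. We output $A^*$ if they do, and $A_0$ otherwise.
\end{proof}

\begin{corollary}\label{cor:function}
Let $f^*:\{0,1\}^n\to\{0,1\}$ have known support size $k$. Given sample access to $f^*$ and an auditor as above, one can efficiently learn a $2\eps$-indistinguishable model whose functions all have support size $k$. The implementation has a polynomial-length seed and uses no random oracle.
\end{corollary}
\begin{proof}
Use the $2\times2^n$ matrix with rows $f^*$ and $1-f^*$. Its column sums are $1$ and its row sums are $k$ and $2^n-k$. Extend each test by zero on the second row. This halves all inner products, so apply Theorem~\ref{thm:dense} with $\eps/2$ and $\gamma/2$.
\end{proof}

\subsection{Learning a Predictor with Nearly Correct Margins}

\begin{proof}[Proof of Lemma~\ref{lm:boost}]
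Start with $p=0$. If $\langle W-p,g\rangle\ge\eta$ and $|g|\le1$, then replacing $p$ by $p+\eta g$, clipped to $[0,1]$, lowers the potential $\langle W-p,W-p\rangle\le1$ by at least $\eta^2$. As step sizes we use $\tau$ and $\alpha$, rounded down to powers of two. In the symmetric case we replace $g$ by $(g+g^{\mathsf T})/2$, which does not change its inner product with $W-p$.

In each round, draw a fresh sample $S$ of columns and put
\[
e(u)=\mu_1(u)-\E_vp(u,v),\qquad \hat e(u)=\mu_1(u)-\frac1{|S|}\sum_{v\in S}p(u,v).
\]
By the inequalities of Hoeffding and Markov, a sample of polynomial size gives $\E_u|e-\hat e|\le\tau/2$ with high probability. Estimate $\E_u|\hat e|$ to within $\tau/2$. If the estimate is at least $3\tau$, update with $g(u,v)=\operatorname{sign}\hat e(u)$, which satisfies
\[
\langle W-p,g\rangle\ge\E_u|\hat e|-\E_u|e-\hat e|-\err(W)\ge\tau.
\]
Otherwise $\E_u|e|\le4\tau$, and we run the same test with rows and columns exchanged. If neither test causes an update, then $\err(p)\le8\tau$ and we call the procedure, stopping if it approves and updating if it does not. The potential allows $O(\tau^{-2}+\alpha^{-2})$ rounds and $O(\alpha^{-2})$ calls, and we stop if these bounds are exceeded.

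The margin updates refer to earlier versions of $p$, so a naive recursive evaluation would take exponential time. Instead, let $S_1$ and $S_2$ contain all rows and columns in the samples $S$ of all rounds. To evaluate $p(u,v)$, replay the updates on the whole submatrix $(S_1\cup\{u\})\times(S_2\cup\{v\})$. In the symmetric case use $(S_1\cup S_2\cup\{u,v\})^2$. Each update of this submatrix reads only entries of the same submatrix, so the time is polynomial.
\end{proof}

\subsection{Repairing the Margins Locally}

\begin{claim}\label{cl:stable}
Let $X,Y$ be $a\times b$ predictors whose entries are multiples of $2^{-P}$, and let $\Delta=\mar(X,Y)$. In polynomial time one can find such a predictor $Z$ with the margins of $Y$ and $\|Z-X\|_1\le3\sqrt{ab\Delta}$.
\end{claim}
\begin{proof}
Start with $Z=Y$. Draw an arc from row $u$ to column $v$ if $Z(u,v)>X(u,v)$, and from $v$ to $u$ if $Z(u,v)<X(u,v)$. Give it weight $|Z(u,v)-X(u,v)|\le1$. While there is a directed cycle, move its entries towards $X$ by the least weight on the cycle. This preserves the margins of $Z$ and deletes an arc.

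When no cycle remains, order the rows and columns topologically. The absolute net outflows of the vertices sum to $\Delta$, so the arcs crossing any cut of this order weigh at most $\Delta$. Put $h=\sqrt{a\Delta/b}$. If $h<1$, cut just before and just after every row. Every arc crosses a cut, so the total weight is at most $2a\Delta=2h\sqrt{ab\Delta}$. If $h\ge1$, cut after every $\lceil h\rceil$-th row. The crossing arcs weigh at most $a\Delta/h=\sqrt{ab\Delta}$. Each column meets at most $2h$ other arcs, and these weigh at most $2hb=2\sqrt{ab\Delta}$ in total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:repair}]
Split the rows and the columns into random blocks of size $M$, except that a side with fewer than $M^2$ elements is taken as a single block. A \emph{cell} is the product of a row block and a column block. For graphs we use the same blocks on both sides, keep only products of distinct blocks, and treat $B_y\times B_x$ as the transpose of $B_x\times B_y$ for $x<y$. The cells cover all but an $O(1/M)$ fraction of the entries.

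Outside the cells let $A=A_0$. In a cell $K$, apply Claim~\ref{cl:stable} to $X=p|_K$ and $Y=A_0|_K$, and round the result $Z_K$ by Lemma~\ref{lm:round}. All cells use the same $P$ random bits. Every cell keeps its margins, so $A$ has the margins of $A_0$.

An entry query computes one cell, which has at most $M^4$ entries. For a neighbor query $(u,t)$, find the $t$-th neighbor $v$ of $u$ in $A_0$. If $(u,v)$ is in no cell, return $v$. If $v$ is the $i$-th old neighbor of $u$ within a cell, return the $i$-th new neighbor of $u$ within that cell.

To bound the error, put $\psi=p-A_0$ and $\Delta_K=\mar(p|_K,A_0|_K)$. For a row $u$ and a random column block $B_y$, the sum $\sum_{v\in B_y}\psi(u,v)$ has variance at most $M$. Its mean is $1/L$ times the sum of $\psi(u,\cdot)$ over the strata. Therefore
\[
\sum_y\E\Big|\sum_{v\in B_y}\psi(u,v)\Big|\le\Big|\sum_v\psi(u,v)\Big|+M+L\sqrt M\le\Big|\sum_v\psi(u,v)\Big|+\frac{2N_2}{\sqrt M}.
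\]
The final bound is trivial when there is a single column block. Summing over rows, and doing the same for columns, gives
\[
\E\sum_K\Delta_K\le\mar(p,A_0)+4N_1N_2/\sqrt M.
\]
By Cauchy--Schwarz, $\E\sum_K\|Z_K-p|_K\|_1\le3\big(N_1N_2\,\E\sum_K\Delta_K\big)^{1/2}$. The rounding is unbiased, so the lemma follows.
\end{proof}

\section{Implementing a Huge Graph with Given Degrees}\label{sec:realize}

\begin{theorem}\label{thm:realize}
Suppose the margins of some matrix, or the degrees of some graph, are given by prefix sums. A deterministic algorithm provides local access, in time $\poly(n)$ per query, to one fixed matrix, respectively graph, with these margins.
\end{theorem}

We first treat matrices, then graphs of small maximum degree, and finally reduce every graph to these two cases. For nonincreasing sequences of equal length, write $r\prec\lambda$ if each prefix sum of $r$ is at most that of $\lambda$ and the totals agree. By the Gale--Ryser theorem \cite{Gale,Ryser}, a matrix with $N_1$ rows, row sums $r$ and column sums $c_v\le N_1$ exists if and only if
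\begin{equation}\label{eq:GR}
\sum_{u\le t}r_u\le\sum_v\min(c_v,t)\quad\text{for all }t\le N_1,\text{ with equality at }t=N_1.
\end{equation}
This says that $r\prec\lambda$ for $\lambda_i=|\{v:c_v\ge i\}|$. The degrees $d_1\ge\dots\ge d_N$ of a graph have even sum and satisfy the Erd\H{o}s--Gallai inequalities \cite{EG}
\begin{equation}\label{eq:EG}
\sum_{i\le t}d_i\le t(t-1)+\sum_{j>t}\min(d_j,t)\quad\text{for all }t.
\end{equation}

\subsection{Step 1: Matrices}

We halve the set of rows recursively. The next lemma shows that each halving needs only one transfer between two adjacent terms of $\lambda$.

\begin{lemma}[Splitting]\label{lm:split}
Let $r\prec\lambda$ be integer sequences of length $\ell$, and let $1\le k<\ell$. With $O(\log\ell)$ prefix-sum queries one can find an index $j$, an integer $z\in[\lambda_{j+1},\lambda_j]$, and a partition of $[\ell]\setminus\{j,j+1\}$ into sets $S',S''$, each a union of at most three intervals, such that
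\[
(r_1,\dots,r_k)\prec\lambda',\qquad(r_{k+1},\dots,r_\ell)\prec\lambda''.
\]
Here $\lambda'$ consists of $z$ and $(\lambda_i)_{i\in S'}$, and $\lambda''$ consists of $\lambda_j+\lambda_{j+1}-z$ and $(\lambda_i)_{i\in S''}$, both in sorted order.
\end{lemma}
\begin{proof}
Let $F$ and $R$ be the prefix sums of $\lambda$ and $r$. Fix an integer $\theta\in[r_{k+1},r_k]$ and put
\[
\varphi(t)=F(t)-R(k)-\theta(t-k).
\]
This function is concave. Since $R(t)\le R(k)+\theta(t-k)$, we have $\varphi(0),\varphi(\ell)\le0\le\varphi(k)$. If $\varphi(k)=0$, take $j=k$, $z=\lambda_k$ and $S'=[k-1]$. Otherwise $\varphi$ is positive exactly on an interval $[a,b]$ with $1\le a\le k\le b<\ell$, which binary search finds.

Reversing and negating both sequences, with $(k,\theta)$ replaced by $(\ell-k,-\theta)$, exchanges the two conclusions and replaces $\varphi(t)$ by $\varphi(\ell-t)$. So we may assume $\varphi(a)\ge\varphi(b)$. If $b=k$, increase $b$ by one. Now $w:=b-k\ge1$, and
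\begin{equation}\label{eq:phi}
\varphi(t)\ge\varphi(b)\ \text{ for }a\le t\le b,\qquad\varphi(b)>0\ \text{ if }w\ge2.
\end{equation}

For $a-1\le s\le k$, let $\Psi(s)$ be the sum of $\lambda$ over the $k$ indices $[1,s]\cup(s+w,b]$. Then
\[
\Psi(s)-R(k)=\varphi(s)+\varphi(b)-\varphi(s+w).
\]
This is positive at $s=k$. By \eqref{eq:phi} and $\varphi(a-1)\le0$, it is nonpositive at $s=a-1$. Find $s\in[a,k]$ with $\Psi(s-1)\le R(k)<\Psi(s)$, and put $z=\lambda_s-\Psi(s)+R(k)$. As $\Psi(s-1)=\Psi(s)-\lambda_s+\lambda_{s+w}$, we have $\lambda_{s+w}\le z<\lambda_s$. Find $j\in[s,s+w)$ with $\lambda_j\ge z\ge\lambda_{j+1}$. Let $S'=[1,s)\cup(s+w,b]$, and let $S''$ contain the remaining indices other than $j,j+1$.

The sequence $\lambda'$ has length $k$ and sum $R(k)$. For $t<s$, its $t$-th prefix sum is $F(t)\ge R(t)$. Its last $k-s$ terms sum to at most $(k-s)\theta$, because $\varphi(b)\le\varphi(s+w)$. So for $t\ge s$ its last $k-t$ terms sum to at most $(k-t)\theta\le R(k)-R(t)$. This proves the first relation.

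The sequence $\lambda''$ has sum $R(\ell)-R(k)$ and ends with $\lambda_{b+1},\dots,\lambda_\ell$. So for $t\ge w$ its $t$-th prefix sum is $F(k+t)-R(k)\ge R(k+t)-R(k)$. If $1\le t<w$, then $\varphi(b)>0$, so its first $w$ terms have average above $\theta$. Its $t$-th prefix sum is then at least $t\theta\ge R(k+t)-R(k)$. This proves the second relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize} for matrices]
Form a balanced binary tree of intervals of rows. A node holds a sequence $\lambda$ that majorizes the row sums of its interval, and a permutation $\pos$ of the columns. Column $v$ is to receive $|\{i:\pos(v)\le\lambda_i\}|$ ones in the rows of the node. At the root, $\lambda_i=|\{v:c_v\ge i\}|$ and $\pos$ is the identity, so this number is $c_v$. The prefix sums of this $\lambda$ are the right side of \eqref{eq:GR}, and take one binary search to compute.

Split a node by Lemma~\ref{lm:split}. The first child gets $\lambda'$ and keeps $\pos$. The second child gets $\lambda''$, and $\pos$ followed by the rotation of $(\lambda_{j+1},\lambda_j]$ that moves $(z,\lambda_j]$ to the front. This rotation preserves each initial segment $[\lambda_i]$. It maps $[\lambda_{j+1}]\cup(z,\lambda_j]$ onto $[\lambda_j+\lambda_{j+1}-z]$. The sets $[z]$ and $[\lambda_{j+1}]\cup(z,\lambda_j]$ together cover each position as often as $[\lambda_j]$ and $[\lambda_{j+1}]$ do. Hence the numbers of ones that the two children assign to a column add up to the number assigned by their parent.

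At the leaf of row $u$ we have $\lambda=(r_u)$, and we put ones in the columns with $\pos(v)\le r_u$. All margins are then correct.

The tree has depth at most $n$. Store $\lambda$ as a list of single numbers and intervals of the root sequence. A split lengthens this list by $O(1)$, so a prefix sum at any node takes time $\poly(n)$. Likewise $\pos$ is a product of at most $n$ rotations. An entry query or a row-neighbor query follows one path to a leaf. A column-neighbor query also follows one path, guided by the number of ones that the column receives in each child.
\end{proof}

\subsection{Step 2: Graphs of Small Maximum Degree}

For an even $\sigma\ge0$, let $q(\sigma)$ be the largest integer $q$ with $q(q+1)\le\sigma$. Note that $\sigma\le q(q+3)$.

\begin{lemma}\label{lm:low}
Let $f$ be a nonincreasing sequence of nonnegative integers, given by prefix sums, with even sum $\sigma$ and maximum at most $q=q(\sigma)$. Then we can provide local access to a graph with degrees $f$ in time $\poly(n)$.
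\end{lemma}
\begin{proof}
Assume $\sigma>0$ and write $\sigma=q(q+1)+2h$, so that $0\le h\le q$. Let $Q$ be the clique on $\{0,\dots,q\}$ together with a vertex $q+1$ joined to $0,\dots,h-1$. A \emph{stub} is an ordered pair $(a,b)$ of adjacent vertices of $Q$, and the stubs $(a,\cdot)$ form \emph{line} $a$. Line $a$ has length $q+1$ for $a<h$ and length $q$ for $h\le a\le q$. The offset of $(a,b)$ within its line is $\iota_a(b)=b-\mathbf 1[b>a]$.

Number the $\sigma$ stubs lexicographically from $0$. The first vertex \emph{owns} the first $f_1$ stubs, the second owns the next $f_2$, and so on. For each edge $ab$ of $Q$, join the owners of $(a,b)$ and $(b,a)$. This gives a multigraph with degrees $f$, and we show that it is simple.

Two stubs with the same owner are at distance at most $q-1$. So if one vertex owns $(a,b)$ and $(a',b')$ with $a<a'$, then
\begin{equation}\label{eq:own}
a'=a+1,\qquad\iota_{a+1}(b')<\iota_a(b),\qquad\text{and hence}\quad b'<b.
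\end{equation}
A loop would need one vertex to own $(a,a+1)$ and $(a+1,a)$. Both have offset $a$, contrary to \eqref{eq:own}.

Suppose next that $u$ owns $(a,b)$ and a later stub $(a',b')$, while $v\ne u$ owns $(b,a)$ and $(b',a')$. If $a'=a$, the two stubs of $v$ violate \eqref{eq:own}. So $a'=a+1$ and $b'<b$, and \eqref{eq:own} applied to $v$ gives $b'=b-1$. Thus $u$ owns $(a,b)$ and $(a+1,b-1)$, and $v$ owns $(b-1,a+1)$ and $(b,a)$. These are four distinct stubs, so $b\notin\{a,a+1,a+2\}$. It follows that
\[
\iota_{a+1}(b-1)=\iota_a(b)-1,\qquad\iota_b(a)=\iota_{b-1}(a+1)-1.
\]
So the two stubs of each owner are at distance one less than the length of the earlier line. This forces lines $a$ and $b-1$ to have length $q$. It also forces $f_u=f_v=q$, with $(a,b)$ and $(b-1,a+1)$ being the first stubs of $u$ and $v$.

Since $f$ is sorted, these first stubs have numbers divisible by $q$. Each line in the range $h,\dots,q$ starts at a number congruent to $h$ modulo $q$. Hence $\iota_a(b)=\iota_{b-1}(a+1)$. If $b\ge a+3$ this says $b-1=a+1$, and if $b<a$ it says $b=a$. Both are impossible, so the graph is simple.

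A neighbor query finds the owner of a reversed stub by binary search. An entry query checks at most four pairs of lines.
\end{proof}

\subsection{Step 3: Arbitrary Graphs}

We realize every degree sequence as the union of a clique, a bipartite graph from Step 1, and a graph from Step 2. Let $2m=\sum_id_i$, and for $0\le k<N$ put
\[
\sigma_k=2m-2\sum_{i\le k}d_i+k(k-1)=\sum_{j>k}d_j-\sum_{i\le k}(d_i-k+1).
\]
This number is even, and it is nonnegative by \eqref{eq:EG}.

\begin{lemma}[Decomposition]\label{lm:decomp}
In time $\poly(n)$ one can find $k<N$ and prefix sums of a nonincreasing integer sequence $(f_j)_{j>k}$ with the following properties, where $\sigma=\sigma_k$ and $q=q(\sigma)$.
\begin{enumerate}
\item $\sum_jf_j=\sigma$ and $0\le f_j\le\min(q,d_j)$.
\item If $k\ge1$, then $x_i:=d_i-k+1\ge q+2$ for all $i\le k$.
\item Some matrix has row sums $(x_i)_{i\le k}$ and column sums $c_j:=d_j-f_j$ for $j>k$. The sequence $c_j$ is sorted after exchanging two adjacent intervals, and its prefix sums are then computable in time $\poly(n)$.
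\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:realize} for graphs]
Put a clique on $[k]$. Join $[k]$ to the other vertices by the matrix of item 3, implemented as in Step 1. Put the graph of Lemma~\ref{lm:low} with degrees $f$ on the other vertices. The three parts use disjoint sets of pairs and their degrees add up to $d$. Local access to the parts gives local access to their union.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:decomp}]
Call $k$ \emph{good} if $d_{k+1}-k\le q(\sigma_k)$. If $0$ is good, take $k=0$ and $f=d$. Otherwise, since $N-1$ is good, binary search finds a good $k$ such that $k-1$ is not good. Then $x_k>q(\sigma_{k-1})$, so $x_k(x_k+1)>\sigma_{k-1}=\sigma+2x_k$. Thus $x_k(x_k-1)>q(q+1)$ and $x_k\ge q+2$, which proves item 2. From now on $j$ ranges over indices above $k$. Goodness gives $d_j\le k+q$.

Define the nonincreasing function
\[
\Phi(\beta)=\sum_j\min\big(q,(d_j-\beta)_+\big).
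\]
Inequality \eqref{eq:EG} at $t=k$ says $\sum_ix_i\le\sum_j\min(d_j,k)$, which gives $\Phi(k)\le\sigma$. We claim that $\Phi(0)\ge\sigma$. If at least $q+3$ of the $d_j$ exceed $q$, then $\Phi(0)\ge q(q+3)\ge\sigma$. Otherwise
\[
\Phi(0)\ge\sum_jd_j-(q+2)k\ge\sum_jd_j-\sum_ix_i=\sigma.
\]
Take the largest $\beta\in[0,k-1]$ with $\Phi(\beta)\ge\sigma$. Then $\Phi(\beta+1)\le\sigma$, and the inequality is strict unless $\beta=k-1$.

The interval $J=\{j:\beta<d_j\le\beta+q\}$ has $\Phi(\beta)-\Phi(\beta+1)$ elements. Let $f_j=\min(q,(d_j-\beta-1)_+)$, increased by one on the first $\sigma-\Phi(\beta+1)$ elements of $J$. This sequence is nonincreasing and satisfies item 1. There are three ranges:
\begin{itemize}
\item If $d_j>\beta+q$, then $f_j=q$ and $\beta+1\le c_j\le k$.
\item On $J$, the value $c_j$ is first $\beta$ and then $\beta+1$.
\item If $d_j\le\beta$, then $c_j=d_j$.
\end{itemize}
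Exchanging the two parts of $J$ sorts the $c_j$. All the prefix sums, and $\Phi$ itself, are computed from those of $d$ by binary search.

It remains to check \eqref{eq:GR}. The totals agree by the definition of $\sigma$, and $c_j\le k$, so the case $t=k$ holds. For $t\le\beta$ we have $\min(c_j,t)=\min(d_j,t)$. Then \eqref{eq:EG} gives
\[
\sum_{i\le t}d_i\le t(t-1)+t(k-t)+\sum_j\min(c_j,t),
\]
which is the required inequality for the $x_i$.

Finally let $\beta<t<k$. Only indices in the first range can have $c_j>t$. Each of them contributes $q$ to $\Phi(\beta+1)<\sigma\le q(q+3)$, so there are at most $q+2$ of them. Hence
\[
\sum_j(c_j-t)_+\le(q+2)(k-t)\le\sum_{t<i\le k}x_i.
\]
Subtracting both ends from the common total gives \eqref{eq:GR}.
\end{proof}

\section{Learning Sparse Graphs}\label{sec:sparse}

Let $G^*$ have $m\ge1$ edges, density $\rho=2m/N^2$, and degrees given by prefix sums. Write $\nu_G$ for the uniform distribution on the ordered edges of a graph $G$. The marginal of $\nu_{G^*}$ is $\pi(u)=d_u/2m$. Fix $\Gamma\ge1$ and a \emph{reference distribution} $\pi_0$, which is either uniform or $\pi$. A predictor $p$ defines the measure
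\[
\nu_p(u,v)=\Gamma\,p(u,v)\,\pi_0(u)\pi_0(v),
\]
and we write $\bar\nu_p$ for its normalization.

\paragraph{Distinguishers:}
Each $D\in\cD$ accepts a random edge if it lies in a set $S_D\subseteq V^2$.

\paragraph{Auditors:}
An $(\eps,\gamma,\delta')$-auditor has support access to $G^*$ and oracle access to $p$. It outputs a sign and a circuit for a set $S$. If $|\nu_{G^*}(S_D)-\bar\nu_p(S_D)|\ge\eps$ for some $D\in\cD$, then with probability at least $1-\delta'$ the difference $\nu_{G^*}(S)-\bar\nu_p(S)$ has that sign and absolute value at least $\gamma$. For uniform $\pi_0$ and cuts $S=U\times U'$, this is the auditor of \cite[Section 4.2]{HLR}.

\begin{definition}[Dense model]
Let $\cS$ consist of all possible outputs of the auditor and all sets $U\times V$. A \emph{$(\Gamma,\xi)$-dense model} of $G^*$ is a symmetric predictor $W$ with $|\nu_{G^*}(S)-\nu_W(S)|\le\xi$ for every $S\in\cS$.
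\end{definition}

The learner is never given $W$. Only its existence is assumed.

\begin{theorem}\label{thm:density}
Let $\pi_0$ be uniform and $\delta'\le c\delta\gamma^2\rho^2$. Given an $(\eps,\gamma,\delta')$-auditor, there is a truthful $(2\eps,\delta)$-learner with support access that is efficient in $1/\rho$.
\end{theorem}

\begin{theorem}\label{thm:sparse}
Suppose that $G^*$ has a $(\Gamma,c\gamma)$-dense model. If $\pi_0=\pi$, suppose also that the vertices of degree above $(\gamma/\Gamma)^C\sqrt m$ have $\pi$-mass at most $c\gamma$. Given an $(\eps,\gamma,\delta')$-auditor with $\delta'\le\delta(\gamma/\Gamma)^C$, there is a truthful $(2\eps,\delta)$-learner with support access that is efficient in $\Gamma$.
\end{theorem}

\begin{remark}
Claim 4.4 of \cite{HLR} shows that for all $\Gamma$ and $\xi$ there is an $\eta>0$ such that every $(\eta,\Gamma)$-upper-uniform graph has a $(\Gamma,\xi)$-dense model for all cuts, with $\pi_0$ uniform. So Theorem~\ref{thm:sparse} covers the graphs of their Theorem 1.3. It also covers their regular graphs with tests from a partition. If all parts have size at least $N/\Gamma$, averaging $\nu_{G^*}$ over each product of two parts gives a $(\Gamma,0)$-dense model for these tests.
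\end{remark}

We derive both theorems from two lemmas.

\begin{lemma}\label{lm:sparse-p}
Suppose $G^*$ has a $(\Gamma,\xi)$-dense model, $4\xi\le\Gamma\tau\le c\gamma$ and $\delta'\le c\delta(\gamma/\Gamma)^2$. Efficiently in $\Gamma$ and $1/\tau$, and with probability $1-\delta$, we can learn a symmetric predictor $p$ such that the marginal of $\nu_p$ is within $5\Gamma\tau$ of $\pi$ in $\ell_1$, and
\[
|\nu_{G^*}(S_D)-\nu_p(S_D)|\le\eps+5\Gamma\tau\quad\text{for all }D\in\cD.
\]
\end{lemma}

\begin{lemma}[Sparse local repair]\label{lm:sparse-repair}
For $0<\zeta<1/100$ put $H=\Gamma/\zeta^2$, $M=\lceil H^2/\zeta^2\rceil$ and $\kappa=M^{-3}$. Call a vertex a \emph{hub} if its degree exceeds $\Delta=\kappa\sqrt{2m}$, and suppose that the hubs have $\pi$-mass at most $\zeta$. Given an oracle for a symmetric predictor $p$, there is an implementation with seed length and query time $\poly(n,M)$ in which every seed gives a graph $G$ with degrees $d$. If the marginal of $\nu_p$ is within $\zeta$ of $\pi$ in $\ell_1$, then $\|\E\nu_G-\nu_p\|_1=O(\zeta)$.
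\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The graph is its own $(1/\rho,0)$-dense model, and with $\Gamma=1/\rho$ we have $\nu_p=p/2m$. Lemma~\ref{lm:sparse-p} with $\tau=c\gamma^2\rho^2$ gives $p$ with $\mar(p,G^*)\le10\tau N^2$. Theorem~\ref{thm:realize} and Lemma~\ref{lm:repair} with $M=\lceil C(\eps\rho)^{-4}\rceil$ then give a truthful model with $\|\E\nu_G-\nu_p\|_1\le\eps/2$. Every advantage is at most $\eps+5\Gamma\tau+\eps/2\le2\eps$. If $N<M^2$, we collect all edges by sampling, as in Theorem~\ref{thm:dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Put $\xi=c\gamma$ and $\zeta=20\xi$. We first bound the mass of the hubs. If $\pi_0=\pi$, it is at most $\zeta$ by hypothesis. Suppose $\pi_0$ is uniform. If $\rho>(\kappa/2\Gamma)^2$, we are done by Theorem~\ref{thm:density}. Otherwise every hub has $\pi(u)>\kappa/(N\sqrt\rho)\ge2\Gamma\pi_0(u)$. The set $U$ of hubs then satisfies
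\[
\pi(U)\le\nu_W(U\times V)+\xi\le\Gamma\pi_0(U)+\xi\le\pi(U)/2+\xi,
\]
so $\pi(U)\le2\xi\le\zeta$.

Apply Lemma~\ref{lm:sparse-p} with $\tau=4\xi/\Gamma$, and then Lemma~\ref{lm:sparse-repair}. Every advantage is at most $\eps+O(\zeta)\le2\eps$.
\end{proof}

\subsection{Learning the Predictor}

\begin{proof}[Proof of Lemma~\ref{lm:sparse-p}]
Apply Lemma~\ref{lm:boost} to the dense model $W$, with $\pi_1=\pi_2=\pi_0$ and $\mu_1=\mu_2=\min(1,\pi/(\Gamma\pi_0))$ on the support of $\pi_0$. Since $\cS$ contains all sets $U\times V$, the marginal of $\nu_W$ is within $2\xi$ of $\pi$ in $\ell_1$. This marginal is at most $\Gamma\pi_0$ pointwise. Hence $\err(W)\le4\xi/\Gamma\le\tau$ and $\sum_u(\pi(u)-\Gamma\pi_0(u))_+\le\xi$.

Consequently, if $p$ is symmetric and $\err(p)\le8\tau$, then the marginal of $\nu_p$ is within $4\Gamma\tau+\xi\le5\Gamma\tau$ of $\pi$. In particular $\|\nu_p-\bar\nu_p\|_1\le5\Gamma\tau$, and rejection sampling from $\bar\nu_p$ takes $O(\Gamma)$ trials in expectation.

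The procedure runs the auditor and estimates the signed advantage of its output $S$ to within $\gamma/4$. It approves $p$ if the estimate is below $3\gamma/4$. Otherwise it returns the signed indicator $g$ of $S$, for which
\[
\Gamma\langle W-p,g\rangle\ge\gamma/2-\xi-5\Gamma\tau\ge\gamma/4.
\]
So we may take $\alpha=\gamma/(4\Gamma)$. Unless the auditor or an estimate fails, an approved $p$ satisfies $|\nu_{G^*}(S_D)-\bar\nu_p(S_D)|<\eps$ for all $D\in\cD$.
\end{proof}

\subsection{Rewiring a Sparse Graph}

In a sparse graph a cell spanned by two small sets of vertices is usually empty. We therefore form cells from the lines of Lemma~\ref{lm:low}.

\begin{proof}[Proof of Lemma~\ref{lm:sparse-repair}]
Let $G_0$ be the graph of Theorem~\ref{thm:realize}, with $k,f,\sigma,q$ as in Lemma~\ref{lm:decomp}. Write $o(s)$ for the owner of a stub $s$.

\paragraph{Most edges come from stubs.}
Suppose $k\ge1$ and vertex $k$ is not a hub. Then $k+q+1\le d_k\le\Delta$, so $\sigma<(q+2)^2\le\kappa^2\cdot2m$. On the other hand, $\sum_{i\le k}d_i\le2m\zeta+\Delta^2$ gives $\sigma\ge2m(1-2\zeta-2\kappa^2)$, a contradiction. So $[k]$ consists of hubs, and $\sigma\ge2m(1-2\zeta)$.

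Let $\pi'=f/\sigma$, extended by zero on $[k]$, be the distribution of the owner of a uniform stub. As $f\le d$, we have $\|\pi'-\pi\|_1\le4\zeta$. Some vertex of positive degree is not a hub, so $\Delta\ge1$, that is, $\sqrt{2m}\ge M^3$. It follows that $q\ge\sqrt{2m}/2\ge M^3/2$ and $\Delta\le2\kappa q$.

\paragraph{Cells.}
Split the lines $0,\dots,q$ into $L$ random blocks of size $M$. For $x<y$, the \emph{cell} $(x,y)$ consists of the $M^2$ edges of $G_0$ that arise from stubs $(a,b)$ with $a\in B_x$ and $b\in B_y$. These are its \emph{left} stubs, and their reversals are its \emph{right} stubs. The cells contain all but an $O(\zeta)$ fraction of the edges of $G_0$.

Call a vertex \emph{movable} if it is not a hub and all its stubs lie in one line. Call an edge of a cell \emph{active} if both its ends are movable and neither meets another edge of the cell. A pair of movable vertices determines at most one cell, and any edge of $G_0$ between them is an edge of that cell. So $G_0$ contains only the active edges between the active left ends and the active right ends of a cell. We may therefore replace the active edges of each cell by \emph{any} perfect matching between these two sets. The result is a simple graph with degrees $d$, and each query to it needs the matching of at most one cell.

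\paragraph{A cell is a random sample.}
Fix $x<y$. Choose a left stub $s$ and right stubs $t,t'$ of this cell independently and uniformly. The three stubs involve six lines, whose strata are independent and uniform. With probability $1-O(1/M)$ the six strata are distinct. Conditioned on this, the random shifts make the six lines uniform among all tuples with distinct strata. Three independent uniform stubs of $Q$ have the same two properties. Hence
\begin{equation}\label{eq:sample}
(o(s),o(t),o(t'))\ \text{ is within total variation distance }O(1/M)\text{ of }\pi'\otimes\pi'\otimes\pi'.
\end{equation}

At most $q+1$ vertices meet two lines, and the non-hubs among them own at most $(q+1)\Delta=O(\kappa\sigma)$ stubs. So the vertices that are not movable have $\pi'$-mass $O(\zeta)$.

Next consider two stubs $(a,b),(a,b')$ of the cell. One of $b,b'$ lies in a stratum different from those of the other two lines, and is uniform in its stratum given them. So the two stubs share a movable owner with probability at most $\Delta/L$. Since $M\Delta/L=O(M^2\kappa)=O(\zeta)$, the number $I$ of inactive edges in the cell satisfies $\E I=O(\zeta M^2)$.

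\paragraph{Choosing the matching.}
Call $u$ \emph{light} if $\pi'(u)\le\zeta\pi_0(u)$. Define
\[
\omega(u,v)=\frac{\nu_p(u,v)}{\pi'(u)\pi'(v)}
\]
if neither $u$ nor $v$ is light, and $\omega(u,v)=0$ otherwise. Then $0\le\omega\le H$. Light vertices have $\pi'$-mass at most $\zeta$, and the marginal of $\nu_p$ is within $5\zeta$ of $\pi'$. So the measure $\nu'=\omega\cdot(\pi'\otimes\pi')$ and the function $\bar\omega(u)=\E_{v\sim\pi'}\omega(u,v)$ satisfy
\begin{equation}\label{eq:omega}
\|\nu'-\nu_p\|_1=O(\zeta),\qquad\E_{u\sim\pi'}|\bar\omega(u)-1|=O(\zeta).
\end{equation}

Form the $M^2\times M^2$ matrix $\Omega(s,t)=\omega(o(s),o(t))/M^2$ on the left and right stubs of the cell, and let $R(s)$ be its row sums. With $(u,v,v')=(o(s),o(t),o(t'))$, we have
\[
\E\big(R(s)-\bar\omega(u)\big)^2=\E\big[(\omega(u,v)-\bar\omega(u))(\omega(u,v')-\bar\omega(u))\big]=O(H^2/M)=O(\zeta^2).
\]
Here we used \eqref{eq:sample} and the fact that the middle expectation vanishes under the product distribution. Together with \eqref{eq:omega} and \eqref{eq:sample}, this gives $\E|R(s)-1|=O(\zeta)$. The same holds for columns. So if $J$ is the total absolute deviation of the margins of $\Omega$ from $1$, then $\E J=O(\zeta M^2)$.

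We turn $\Omega$ into a doubly stochastic matrix $Z$ in two stages. First, set to zero the rows and columns of inactive edges. Scale down the rows, and then the columns, whose sums exceed $1$. Round all entries down to multiples of $2^{-P}$, where $P=\lceil\log_2(M^2/\zeta)\rceil$. This stage removes mass $O(I+J+\zeta M^2)$.

Second, put a $1$ in the entry of each inactive edge, and greedily raise entries in the active rows and columns until all margins equal $1$. The mass of $\Omega$ is within $J$ of $M^2$, so this stage also adds mass $O(I+J+\zeta M^2)$. Thus $\E\|Z-\Omega\|_1=O(\zeta M^2)$.

Lemma~\ref{lm:round} rounds $Z$ to a permutation matrix that keeps the inactive edges. This is the new matching of the cell. The seed consists of the shifts and the $P$ rounding bits.

\paragraph{The edge distribution.}
Except with probability $O(\zeta)$, a uniform edge of $G$ is a uniform edge of a uniform cell. Averaged over the rounding, its left and right ends are distributed as the image of $Z/M^2$ under $(s,t)\mapsto(o(s),o(t))$. Replacing $Z$ by $\Omega$ costs $O(\zeta)$ in expected $\ell_1$ distance. The expected image of $\Omega/M^2$ gives $(u,v)$ the mass
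\[
\omega(u,v)\Pr[o(s)=u,\ o(t)=v].
\]
By \eqref{eq:sample}, this measure is within $O(H/M)=O(\zeta)$ of $\nu'$. As $\nu'$ is symmetric, orienting the edge at random does not increase the distance. Now \eqref{eq:omega} completes the proof.
\end{proof}

\section{Impossibilities}

Both lower bounds count oracle queries. They apply to any implementation of the relevant type of access, whether or not it offers local access. In both, $Q$ bounds the number of samples and queries used by the learner plus the number of queries used by the implementation to produce one answer.

\paragraph{Sparse Graphs Cannot Be Learned Truthfully in General.}
Here the distinguishers are given as oracles. The class is small enough to be audited by trying every member. The empirical distribution of a few random edges already fools it, so the difficulty is due entirely to truthfulness.

\begin{theorem}\label{thm:lb-sparse}
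Let $d\ge1$ and $N=s(d+1)$ with $s\ge2$. There is a distribution over $d$-regular targets and classes of $O(\log N)$ cut distinguishers on which every truthful $(1/16,1/4)$-learner with support access has $Q=\Omega(\sqrt{N/d})$.
\end{theorem}
\begin{proof}
Let $\chi:[N]\to[s]$ be uniform among the maps that use each label $d+1$ times. The target joins distinct vertices with equal labels. Fix a binary code $E:[s]\to\{0,1\}^\ell$ with $\ell=O(\log s)$ and relative distance at least $1/4$. For $i\in[\ell]$ and $\beta\in\{0,1\}$, include the cut test that accepts $(u,v)$ if $E(\chi(u))_i=\beta$ and $E(\chi(v))_i\ne\beta$. We may give the algorithms an oracle for $\chi$ itself.

No test ever accepts an edge of the target. So in a $1/16$-indistinguishable model, the codewords of the two ends of a random edge differ in each coordinate with probability at most $1/8$. The two labels therefore differ with probability at most $1/2$. Run the learner, draw a seed, produce one edge $(u,v)$, and query both its ends. Then $\chi(u)=\chi(v)$ with probability at least $3/8$.

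We may assume $Q\le cs$. At every step, $\chi$ is uniform among the labelings consistent with what has been seen. So a query at a new vertex, or the first end of a new sample, has a previously seen label with probability $O(Q/s)$. Hence, except with probability $O(Q^2/s)$, the only pairs of distinct exposed vertices with equal labels are the sampled edges.

Truthfulness makes $u$ uniform in $[N]$, even given $\chi$ and the run of the learner. So $u$ is an end of a sampled edge with probability at most $2Q/N$. We conclude that $3/8\le O(Q^2/s)$.
\end{proof}

These targets have $1/\rho=N/d$, and they are their own $(N/d,0)$-dense models. So the polynomial dependence on $1/\rho$ in Theorem~\ref{thm:density}, and on $\Gamma$ in Theorem~\ref{thm:sparse}, is necessary.

\paragraph{Individual Margins Do Not Suffice.}
The second bound holds even when there are no distinguishers.

\begin{theorem}\label{thm:lb-prefix}
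Consider $N\times N$ matrices with column sums $c_v=N+1-v$ and nonincreasing row sums that are accessible only through the oracle $u\mapsto r_u$. Every truthful learner with sample access has $Q=\Omega(N^{1/3})$.
\end{theorem}
\begin{proof}
Let $T(u,v)=\mathbf 1[u\le c_v]$, which has row sums $\lambda_u=N+1-u$. The \emph{span} of the entry $(u,v)$ is the set of integers $[u,c_v]$ if $u\le c_v$, and the set of integers strictly between $c_v$ and $u$ otherwise. Take any matrix with column sums $c_v$ and row sums $r_u$. Counting column by column shows that
\[
s(k):=\sum_{u\le k}(\lambda_u-r_u)
\]
is the number of entries that differ from $T$ and have $k$ in their span.

We use three instances. In the first, $r=\lambda$, and $T$ is the only realization. In the second, we lower $r_a$ and raise $r_b$ by one, so $s(k)=1$ for $a\le k<b$. In the third, we also raise $r_{a'}$ and lower $r_{a'+1}$ by one, where $a+2\le a'\le b-3$, so $s(a')=0$. All three sequences are sorted. Each has a realization that differs from $T$ only in the modified rows.

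Suppose $1\le Q\le cN^{1/3}$. Fix a run of the learner on the first instance. It has positive probability on any of the other instances whose modified rows it neither queries nor samples. So its output must be truthful on those instances too. Fix a seed, and put $k=\lfloor N/2\rfloor$.

Call an entry \emph{short} if its span contains $k$ and has fewer than $10Q$ elements. There are $O(Q^2)$ short entries. For each one, fix an execution of the implementation on the first instance that reports it. These executions and the learner touch $O(Q^3)$ rows in total. Choose $a<N/4$ and $b>3N/4$ outside these rows.

On the second instance, every short entry then agrees with $T$. Since $s(k)=1$, some other entry whose span contains $k$ differs from $T$. Fix an execution that reports it. Its span has at least $10Q$ elements within distance $10Q$ of $k$. Among them is an $a'$ such that neither this execution nor the learner touches row $a'$ or row $a'+1$. The same execution occurs on the third instance. So that entry differs from $T$ there as well, which contradicts $s(a')=0$.
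\end{proof}

\end{document}
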